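# A short proof of the fixed point theorem for the critical multivariate smoothing transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolesko and Mentemeier proved that the critical smoothing transform with nonnegative matrix weights has a nontrivial fixed point that is unique up to scaling, and that its Laplace transform varies regularly at the origin. We give a short proof, including existence, from textbook facts. It uses no change of measure, Markov random walk, spectral gap or renewal theory, and it removes three of the seven original hypotheses. A Mellin transform then identifies the slowly varying factor and the limit of the derivative martingale, without a density or finite-support assumption.

## 1. Results

Let $(T_1,\dots,T_N)$ be a random finite family of $d\times d$ matrices with nonnegative entries, and let $\mathcal C=[0,\infty)^d$. The smoothing transform $\mathcal S$ maps a law $\eta$ on $\mathcal C$ to the law of $\sum_{i\le N}T_iX_i$, where the $X_i$ are i.i.d. with law $\eta$ and independent of the matrices. A fixed point is *nontrivial* if it is not $\delta_0$. Put $A_i=T_i^\top$. The law of $X$ is a fixed point if and only if $\psi(x)=\mathbb E e^{-\langle x,X\rangle}$ satisfies

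$$\psi(x)=\mathbb E\prod_{i\le N}\psi(A_ix),\qquad x\in\mathcal C. \tag{1}$$

We then also call $\psi$ a fixed point. If $\psi$ is a fixed point, so is $\psi(t\,\cdot)$ for $t>0$.

We use the maximum norm $|x|$ and its operator norm; the results do not depend on this choice. Write $\mathbb S=\{u\in\mathcal C:|u|=1\}$ and $\mathbf 1=(1,\dots,1)$. Thus $x\le|x|\mathbf 1$, and $\|a\|=|a\mathbf 1|$ for a nonnegative matrix $a$.

Consider the Galton–Watson tree in which each vertex $v$ carries an independent copy $(A_i(v))_{i\le N(v)}$ of the family $(A_i)_{i\le N}$ and has children $v1,\dots,vN(v)$. Let $|v|$ be the generation of $v$, and put

$$A_\emptyset=\mathrm{Id},\qquad A_{vi}=A_i(v)A_v,\qquad x_v=A_vx,\qquad m(s)=\lim_{n\to\infty}\Big(\mathbb E\sum_{|v|=n}\|A_v\|^s\Big)^{1/n}.$$

Let $\Gamma$ be the semigroup generated by the support of the measure $\mathbb E\sum_i\delta_{A_i}$. A matrix $a$ is *positive* if all its entries are, and then $\lambda_a$ is its Perron eigenvalue. The first four hypotheses of [KM] are:

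* **(A1)** $N\ge1$ a.s. and $1<\mathbb EN<\infty$.
* **(A2)** No element of $\Gamma$ has a zero row or column, and $\Gamma$ contains a positive matrix.
* **(A3)** The numbers $\log\lambda_a$, for positive $a\in\Gamma$, generate a dense subgroup of $\mathbb R$.
* **(A4)** For some $\alpha\in(0,1]$ we have $\mathbb E\sum_i\|A_i\|^\alpha<\infty$, $m(\alpha)=1$ and $m'(\alpha-)=0$.

Let $H$ be the unique continuous $\alpha$-homogeneous function on $\mathcal C$ with $\mathbb E\sum_iH(A_ix)=H(x)$ and $H(\mathbf 1)=1$ (Lemma 3). Up to a constant factor, it is the function $H^\alpha$ of [KM].

**Theorem 1.** *Assume (A1)–(A4).*

1. *There is a jointly measurable random function $Z:\mathcal C\to[0,\infty)$, with $\mathbb P(Z(x)>0)=1$ for every $x\ne0$, such that $X$ is a nontrivial fixed point if and only if, for some $K>0$,*
$$\mathbb Ee^{-r\langle x,X\rangle}=\mathbb Ee^{-Kr^\alpha Z(x)}\qquad\text{for all }r\ge0,\ x\in\mathcal C.$$
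*Every $K>0$ occurs.*

2. *There is a positive function $L$, slowly varying at $0$ and with $L(r)\to\infty$ as $r\to0$, such that the fixed point with parameter $K$ satisfies*
$$\lim_{r\to0}\frac{1-\mathbb Ee^{-r\langle x,X\rangle}}{r^\alpha L(r)}=KH(x),\qquad\text{locally uniformly in }x\in\mathcal C.$$
*This determines $L$ up to asymptotic equivalence.*

### Previous work

For $d=1$ the theory is due to Durrett and Liggett [DL], Liu [Li], Biggins and Kyprianou [BK1, BK2], and Alsmeyer, Biggins and Meiners [ABM]. Alsmeyer and Mallein [AM] gave a simpler treatment for $d=1$. In the critical case it rests on the convergence of the derivative martingale and on the harmonic functions of a killed random walk.

For $d\ge2$, Mentemeier [Me] solved the noncritical case and proved existence in the critical case. Theorem 1 is the main theorem of Kolesko and Mentemeier [KM, Theorem 2.4], who assume in addition, with $\iota(a)=\min_{u\in\mathbb S}|au|$:

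* **(A5)** $\mathbb E\sum_i\|A_i\|^\alpha\log(1+\|A_i\|)<\infty$ and $\mathbb E\sum_i(1+\|A_i\|)^\alpha|\log\iota(A_i)|<\infty$.
* **(A6)** The $\iota(A_i)$ are bounded below by a positive constant.
* **(A7)** $\mathbb E[N^{p_0}+(\sum_i\|A_i\|)^{p_1}]<\infty$ for some $p_0,p_1\ge1$ with $p_0+p_1>2$.

Theirs is the only proof I know of. It passes to a Markov random walk by a change of measure. It then invokes the strong law for that walk, Alsmeyer's recurrence theorem, a mean convergence criterion of Biggins and Kyprianou, and two theorems of [Me]: existence, and a regularity theorem that extends regular variation from one direction to all.

A second theorem [KM, Theorem 2.5] identifies $L$ and $Z$ by regeneration and renewal theory, under a density or finite-support assumption. Grama, Mentemeier and Xiao [GMX] later proved convergence of the derivative martingale under the Furstenberg–Kesten condition and weaker moment assumptions, by spinal decomposition and Markov renewal theory.

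### What is new

Sections 2–6 prove Theorem 1 without any of these results and without (A5), (A6) or (A7). The tools are martingale convergence, Wald's identity, the i.i.d. law of large numbers, and the theorems of Perron–Frobenius, Arzelà–Ascoli and Schauder–Tychonoff. Three arguments make this possible.

* Existence follows from stopping each vertex with a small probability (Lemma 4).
* A count shows that a fixed fraction of a first-passage line has bounded overshoot (Lemma 7). This removes (A6). Remark 5.4 of [KM] suggests that doing so would need a renewal theorem or Wiener–Hopf theory for driftless Markov random walks.
* Regular variation follows, in all directions at once, by maximizing a ratio over a compact set of functions (Proposition 8).

Section 7 deduces the second theorem of [KM] without the density or finite-support assumption. It excludes one endpoint case of (A7), where we show that the statement fails.

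Several ideas are borrowed. Normalized limits of approximate solutions and rescaled limits of $1-\psi$ go back to [DL], and [Me] treats the latter by Arzelà–Ascoli. Multiplicative martingales on stopping lines come from [BK1]. Lemma 6 adapts the fractional moment argument of Kahane and Peyrière [KP]. The ratio argument is a variant of the classical proof of the Choquet–Deny lemma [Fe, XI.9].

## 2. Preliminaries

Assume (A1)–(A4) from now on. We write $f\asymp g$ if $f/g$ lies between two positive constants. Define

$$Pf(x)=\mathbb E\sum_if(A_ix),\qquad\text{so that}\qquad P^nf(x)=\mathbb E\sum_{|v|=n}f(x_v).$$

We use four elementary facts.

**(F1)** If $a\in\Gamma$ is a product of $k$ elements of the support, then each neighbourhood of $a$ contains some $A_v$ with $|v|=k$ with positive probability. Hence, if $f\ge0$ is continuous, $Pf$ is a multiple of $f$, and $f(x)=0$, then $f(ax)=0$ for all $a\in\Gamma$.

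**(F2)** If $f(x)\asymp|x|^s$, then $(P^nf(\mathbf 1))^{1/n}\to m(s)$. By Hölder's inequality $m$ is convex, so (A4) gives $m\ge1$ on $[0,\alpha]$.

**(F3)** If $f$ is nondecreasing and subadditive on $\mathcal C$, then $|f(x)-f(y)|\le f(|x-y|\mathbf 1)$. This applies to $1-\psi$ for every Laplace transform $\psi$.

**(F4)** By (A1), the only solutions of $q=\mathbb Eq^N$ in $[0,1]$ are $0$ and $1$.

The next lemma is standard [BDGM, Proposition 3.1]. We include its proof for completeness.

**Lemma 3.** *The continuous $\alpha$-homogeneous solutions of $Pf=f$ are the multiples of one function $H$ with $H(\mathbf 1)=1$. It is nondecreasing and subadditive, and $h|x|^\alpha\le H(x)\le|x|^\alpha$ for some $h>0$.*

*Proof.* By Schauder–Tychonoff there are a probability measure $\nu$ on $\mathbb S$ and $\kappa>0$ such that $\int\mathbb E\sum_ig(T_iy)\,\nu(dy)=\kappa\int g\,d\nu$ for all continuous $\alpha$-homogeneous $g$. Let $H(x)$ be $\int\langle x,y\rangle^\alpha\nu(dy)$, normalized at $\mathbf 1$. Then $H$ is nondecreasing and subadditive, and $PH=\kappa H$. It is positive in the interior of $\mathcal C$, hence on $\mathcal C\setminus\{0\}$ by (F1). By (F2), $\kappa=m(\alpha)=1$.

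Let $f$ be another solution and let $a\in\Gamma$ be positive. By (F1), the closed sets of directions where $f/H$ is maximal and where it is minimal are both invariant under $a$. So both contain the Perron direction of $a$, and $f/H$ is constant. ∎

## 3. Existence

**Lemma 4.** *There is a nontrivial fixed point.*

*Proof.* Mark each vertex independently with probability $\varepsilon\in(0,1)$. Let $X_\varepsilon$ be the sum of $A_v^\top\mathbf 1$ over the marked vertices $v$ that have no marked strict ancestor. Since $\alpha\le1$ and $m(\alpha)=1$,

$$\mathbb E|X_\varepsilon|^\alpha\le\sum_{n\ge0}\varepsilon(1-\varepsilon)^n\,\mathbb E\sum_{|v|=n}(d\|A_v\|)^\alpha<\infty.$$

Also $X_\varepsilon\ne0$ a.s., because the ray $1,11,111,\dots$ contains a marked vertex. So we can choose $t>0$ such that the law $\eta_\varepsilon$ of $tX_\varepsilon$ has $\int e^{-\langle\mathbf 1,y\rangle}\eta_\varepsilon(dy)=1/2$. Decomposing at the root gives

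$$\eta_\varepsilon=\varepsilon\,\delta_{t\mathbf 1}+(1-\varepsilon)\,\mathcal S\eta_\varepsilon.$$

Let $\eta$ be a weak limit point, as $\varepsilon\to0$, on the compact space $[0,\infty]^d$. With the convention $0\cdot\infty=0$, the map $(y_i)\mapsto\sum_iT_iy_i$ is continuous on this space for fixed matrices. Hence $\mathcal S$ is weakly continuous, and

$$\mathcal S\eta=\eta,\qquad\int e^{-\langle\mathbf 1,y\rangle}\eta(dy)=\tfrac12.$$

In particular $\eta\ne\delta_0$ and $q:=\eta(\mathcal C)\ge1/2$. Since no $T_i$ has a zero column, $q=\mathbb Eq^N$. So $q=1$ by (F4). ∎

**Lemma 5.** *If $X$ is a nontrivial fixed point and $x\in\mathcal C\setminus\{0\}$, then $\langle x,X\rangle>0$ a.s.*

*Proof.* Put $q(x)=\mathbb P(\langle x,X\rangle=0)$, so that $q(x)=\mathbb E\prod_{|v|=k}q(x_v)$. In the interior of $\mathcal C$, $q$ equals $\mathbb P(X=0)$, which is $0$ by (F4). Choose $k$ such that some $A_v$ with $|v|=k$ is positive with probability $p>0$. Then $\sup_{x\neq0}q(x)\le(1-p)\sup_{x\ne0}q(x)$, so the supremum is $0$. ∎

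## 4. Two lemmas about the tree

**Lemma 6.** *Almost surely, $W_n(x):=\sum_{|v|=n}H(x_v)\to0$ for all $x$. In particular, $\max_{|v|=n}\|A_v\|\to0$ a.s.*

*Proof.* Each $W_n(x)$ is a nonnegative martingale, and $|W_n(x)-W_n(y)|\le|x-y|^\alpha W_n(\mathbf 1)$ by (F3). So almost surely $W_n$ converges everywhere to an $\alpha$-homogeneous function $W$ satisfying the same inequality. Moreover $\mathbb EW\le H$ and

$$W(x)=\sum_iW^{(i)}(A_ix),$$

where the $W^{(i)}$ are i.i.d. copies of $W$, independent of $(A_i)$. By Lemma 3, $\mathbb EW=\kappa H$ for some $\kappa\ge0$.

Suppose $\kappa>0$. Then $\mathbb P(W(y)>0)>0$ for every $y\ne0$. Hence the continuous function

$$u\mapsto\mathbb E\big[\min\{1,W^{(1)}(A_1u),W^{(2)}(A_2u)\};\,N\ge2\big]$$

has a positive minimum $\delta$ on $\mathbb S$.

Let $0<\theta<1$ and $g(x)=\mathbb E[W(x)^\theta]$. Then $g$ is $\alpha\theta$-homogeneous, $g(\mathbf 1)>0$, and $g(x)\le|x|^{\alpha\theta}$. For $y\ge z\ge0$, concavity gives $(y+z)^\theta\le y^\theta+\theta z^\theta$. Therefore, for two or more numbers $y_i\ge0$,

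$$\Big(\sum_iy_i\Big)^\theta\le\sum_iy_i^\theta-(1-\theta)\min\{1,y_1,y_2\}.$$

Taking $y_i=W^{(i)}(A_iu)$ gives $Pg\ge g+(1-\theta)\delta$ on $\mathbb S$. As $g\le1$ on $\mathbb S$, homogeneity yields $Pg\ge(1+(1-\theta)\delta)g$ everywhere. Iterating at $x=\mathbf 1$, we get

$$m(\alpha\theta)\ge1+(1-\theta)\delta.$$

Letting $\theta\uparrow1$ gives $m'(\alpha-)\le-\delta/\alpha$, contrary to (A4). So $W=0$. Finally, $h\|A_v\|^\alpha\le W_n(\mathbf 1)$ for $|v|=n$. ∎

Given $c\in(0,1)$, call a matrix *good* if each row and each column has an entry at least $c$. A good matrix $a$ satisfies

$$|ax|\ge c|x|\quad(x\in\mathcal C),\qquad a\mathbf 1\ge c\mathbf 1.$$

Let $N'$ be the number of good matrices among $A_1,\dots,A_N$. By (A2), $N'\uparrow N$ as $c\downarrow0$. We fix $c$ so small that

$$\gamma:=\mathbb EN'-1>0.$$

For $0<r<|x|$, let $I=I(x,r)$ be the *first-passage line*: the set of vertices $v$ with $|x_v|\le r$ whose strict ancestors $w$ all have $|x_w|>r$.

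**Lemma 7.** *The set $I$ is a.s. finite. There are constants $C\ge1$ and $\beta>0$, independent of $x$ and $r$, such that:*

* *(a) $\psi(x)=\mathbb E\prod_{v\in I}\psi(x_v)$ for every fixed point $\psi$;*
* *(b) $\mathbb E\,\#I\le C(|x|/r)^\alpha$;*
* *(c) for fixed $x$, $\ \mathbb P\big(\sum_{v\in I}H(x_v/r)\ge\beta\,\#I\big)\to1$ as $r\to0$.*

*Proof.* Explore the tree one vertex at a time, starting from $I_0=\{\emptyset\}$. If $I_k$ contains a vertex with $|x_v|>r$, replace the lexicographically first such vertex by its children to obtain $I_{k+1}$. By Lemma 6 this stops after finitely many steps $\tau$, and $I_\tau=I$.

Each step reveals a new family, at a vertex determined by the earlier steps. So the revealed families, continued by independent copies after time $\tau$, are i.i.d., and $\tau$ is a stopping time. The processes $\prod_{v\in I_k}\psi(x_v)$ and $\sum_{v\in I_k}H(x_v)$, stopped at $\tau$, are martingales. The first is bounded, which gives (a).

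Suppose the $j$-th revealed family has $N_j$ members, of which $N_j'$ are good. Put $B_k=\#\{v\in I_k:|x_v|\ge cr\}$. Step $j$ removes one vertex from this count and adds at least $N_j'$. So for $k\le\tau$,

$$\#I_k=1+\sum_{j\le k}(N_j-1),\qquad B_k\ge1+\sum_{j\le k}(N_j'-1). \tag{2}$$

By Wald's identity and the second martingale,

$$\gamma\,\mathbb E(\tau\wedge k)\le\mathbb EB_{\tau\wedge k}\le\frac{H(x)}{h(cr)^\alpha}.$$

Let $k\to\infty$. Since $\mathbb E\,\#I=1+(\mathbb EN-1)\mathbb E\tau$, this gives (b).

For (c), put $\beta_0=\gamma/(2\mathbb EN)<1$. By (2),

$$B_\tau-\beta_0\,\#I\ge S_\tau,\qquad\text{where }S_k=\sum_{j\le k}\big[(N_j'-1)-\beta_0(N_j-1)\big].$$

The random walk $(S_k)$ has positive drift, and its law does not depend on $r$. Also $\tau\to\infty$ a.s. as $r\to0$, because the tree is infinite and no $x_v$ is zero. For every $n$,

$$\mathbb P(S_\tau<0)\le\mathbb P(\tau<n)+\mathbb P\big(\inf_{k\ge n}S_k<0\big).$$

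Let $r\to0$ and then $n\to\infty$. By the law of large numbers, $B_\tau\ge\beta_0\,\#I$ with probability tending to $1$. Since $\sum_{v\in I}H(x_v/r)\ge hc^\alpha B_\tau$, (c) holds with $\beta=hc^\alpha\beta_0$. ∎

## 5. Regular variation

Let $\psi$ be a nontrivial fixed point, and put

$$\phi=1-\psi,\qquad L(r)=\frac{\phi(r\mathbf 1)}{r^\alpha},\qquad f_r(x)=\frac{\phi(rx)}{\phi(r\mathbf 1)}.$$

Since $1-\prod y_i\le\sum(1-y_i)$ for $y_i\in[0,1]$, Lemma 7(a) and (b) give

$$\phi(x)\le\phi(r\mathbf 1)\,\mathbb E\,\#I\le CL(r)|x|^\alpha\qquad(|x|>r). \tag{3}$$

**Proposition 8.** *As $r\to0$, $f_r\to H$ locally uniformly on $\mathcal C$. In particular $L$ is slowly varying, since $L(tr)/L(r)=t^{-\alpha}f_r(t\mathbf 1)$.*

*Proof.* **Step 1: compactness.** By (3) and monotonicity,

$$f_r(x)\le C\max\{1,|x|^\alpha\}. \tag{4}$$

Keep only the good matrices in (1), and recall that $\mathbb E[1-(1-z)^{N'}]\sim(1+\gamma)z$ as $z\to0$. For some $r_0>0$ and all $r\le r_0$, this gives

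$$\phi(r\mathbf 1)\ge\mathbb E\big[1-(1-\phi(cr\mathbf 1))^{N'}\big]\ge(1+\gamma/2)\,\phi(cr\mathbf 1).$$

So $f_r(c^k\mathbf 1)\le(1+\gamma/2)^{-k}$ for all $k\ge0$, and the family $(f_r)_{r\le r_0}$ is equicontinuous by (F3). By Arzelà–Ascoli it is precompact for locally uniform convergence. Let $\mathcal K$ be the compact set of its limit points as $r\to0$. We must show that $\mathcal K=\{H\}$.

Every $f\in\mathcal K$ is continuous, nondecreasing and subadditive, has $f(\mathbf 1)=1$, and obeys (4). Telescoping (1) gives

$$f_r(x)=\mathbb E\sum_if_r(A_ix)\prod_{j<i}\psi(rA_jx),$$

so $Pf=f$ by (4) and dominated convergence. Subadditivity gives $f(\mathbf 1/n)\ge1/n$. Thus $f>0$ in the interior of $\mathcal C$, and then on $\mathcal C\setminus\{0\}$ by (F1). Finally, if $f_{r_n}\to f$, then $f_{tr_n}\to f(t\,\cdot)/f(t\mathbf 1)$. Hence

$$f\in\mathcal K,\ t>0\quad\Longrightarrow\quad f(t\,\cdot)/f(t\mathbf 1)\in\mathcal K. \tag{5}$$

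**Step 2: an extremal ratio.** Let $a\in\Gamma$ be positive with $\lambda:=\lambda_a\ne1$. Consider the ratios $f(\lambda x)/f(x)$ for $f\in\mathcal K$ and $x\ne0$. By (5), all their values are taken on the compact set $\mathcal K\times\mathbb S$, so they have a maximum and a minimum. Write either one as $\lambda^s$, attained at $(f,u)$. We will show that $s=\alpha$.

The function $\lambda^sf-f(\lambda\,\cdot)$ has constant sign, is $P$-invariant, and vanishes at $u$. By (F1),

$$f(\lambda a^nu)=\lambda^sf(a^nu)\qquad(n\ge0). \tag{6}$$

By Perron–Frobenius, $\lambda^{-n}a^nu\to w$ for some $w\ne0$. Let $g\in\mathcal K$ be a limit point of $g_n=f(\lambda^n\cdot)/f(\lambda^n\mathbf 1)$. For fixed $j\in\mathbb Z$ and large $n$, (6) says that $g_n(\lambda y_n)=\lambda^sg_n(y_n)$, where $y_n=\lambda^{-n}a^{n+j}u\to\lambda^jw$. Passing to the limit for each $j$, we obtain

$$g(\lambda^jw)=\lambda^{js}g(w)\qquad(j\in\mathbb Z).$$

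Every $x\ne0$ has the form $\lambda^jy$ with $|y|$ between $1$ and $\lambda$. By (5) and compactness, $g(\lambda^jy)\asymp g(\lambda^jw)$ uniformly in such $j$ and $y$. So

$$Pg=g,\qquad g(x)\asymp|x|^s.$$

Monotonicity and (4) force $0\le s\le\alpha$.

**Step 3: $s=\alpha$.** Suppose $s<\alpha$, and put $F=\sqrt{gH}$. Since $g$ and $H$ are $P$-invariant, for all $k$ and $x\ne0$,

$$1-\frac{P^kF(x)}{F(x)}=\frac12\,\mathbb E\sum_{|v|=k}\left(\sqrt{\frac{g(x_v)}{g(x)}}-\sqrt{\frac{H(x_v)}{H(x)}}\right)^2. \tag{7}$$

All entries of $a^n$ are $\asymp\lambda^n$. So if $\frac12a^n\le A_v\le2a^n$ entrywise, the two square roots are $\asymp\lambda^{ns/2}$ and $\asymp\lambda^{n\alpha/2}$, with constants independent of $n$ and $x$. Fix $n$ so large that these bounds place them in disjoint compact intervals.

By (F1), for some $k$ such a vertex exists in generation $k$ with positive probability. The right side of (7) is then at least some $\varepsilon>0$, uniformly in $x$. Thus $P^kF\le(1-\varepsilon)F$. As $F(x)\asymp|x|^{(s+\alpha)/2}$, this gives $m((s+\alpha)/2)<1$, contrary to (F2).

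**Step 4.** Both extremal ratios therefore equal $\lambda^\alpha$. So each $f\in\mathcal K$ satisfies $f(\lambda\,\cdot)=\lambda^\alpha f$ whenever $\lambda=\lambda_a$ for a positive $a\in\Gamma$. The numbers $\lambda$ with this property form a closed subgroup of $(0,\infty)$, which is the whole group by (A3). Hence $f$ is $\alpha$-homogeneous, and $f=H$ by Lemma 3. ∎

## 6. Proof of Theorem 1

**Uniqueness up to scaling.** Let $\psi_1,\psi_2$ be nontrivial fixed points, with associated functions $L_1,L_2$. We claim that

$$\liminf_{r\to0}L_1(r)/L_2(r)<1\quad\Longrightarrow\quad\psi_1\ge\psi_2. \tag{8}$$

By Proposition 8 there is a deterministic $\varepsilon(r)\to0$ such that

$$\left|\frac{-\log\psi_j(ry)}{r^\alpha L_j(r)}-H(y)\right|\le\varepsilon(r)\qquad(|y|\le1,\ j=1,2).$$

Fix $x\ne0$ and sum this over $y=x_v/r$ for $v\in I(x,r)$. Put $\Sigma=\sum_{v\in I}H(x_v/r)$. On the event in Lemma 7(c),

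$$\left|\frac{-\log\prod_{v\in I}\psi_j(x_v)}{r^\alpha L_j(r)}-\Sigma\right|\le\varepsilon(r)\,\#I\le\frac{\varepsilon(r)}{\beta}\,\Sigma.$$

Let $r\to0$ along a sequence realizing the lower limit in (8). Then $\prod_{v\in I}\psi_1(x_v)\ge\prod_{v\in I}\psi_2(x_v)$ with probability tending to $1$. Both products lie in $[0,1]$, so Lemma 7(a) gives $\psi_1(x)\ge\psi_2(x)$. This proves (8).

By Lemma 5, $t\mapsto\psi_2(t\mathbf 1)$ decreases strictly and continuously from $1$ to $0$. So we may rescale $\psi_2$ to have $\psi_1(\mathbf 1)=\psi_2(\mathbf 1)$. Let $p=\liminf L_1/L_2$. The function associated with $\psi_2(t\,\cdot)$ is asymptotic to $t^\alpha L_2$, so (8) gives

$$\psi_1\ge\psi_2(t\,\cdot)\qquad\text{whenever }t^\alpha>p.$$

Evaluating at $\mathbf 1$ shows that every such $t$ is at least $1$, so $p\ge1$. By symmetry $\limsup L_1/L_2\le1$, and hence $p=1$. Letting $t\downarrow1$ gives $\psi_1\ge\psi_2$. By symmetry, $\psi_1=\psi_2$.

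Now fix one nontrivial fixed point $\psi$ (Lemma 4), with its function $L$. The nontrivial fixed points are exactly $\psi(K^{1/\alpha}\cdot)$ for $K>0$. Proposition 8 gives the limit in part 2, and that limit clearly determines $L$ up to asymptotic equivalence.

**$L$ tends to infinity.** If $\liminf_{r\to0}L(r)<\infty$, then (3) gives $\phi\le C'H$ on all of $\mathcal C$, for some constant $C'$. By (1) and Lemma 6,

$$\phi(\mathbf 1)=\mathbb E\Big[1-\prod_{|v|=n}\psi(A_v\mathbf 1)\Big]\le\mathbb E\min\{1,C'W_n(\mathbf 1)\}\to0.$$

This contradicts nontriviality.

**The representation.** Define the jointly measurable function

$$Z(x)=\limsup_{n\to\infty}\sum_{|v|=n}-\log\psi(x_v). \tag{9}$$

For each $x$, $\prod_{|v|=n}\psi(x_v)$ is a bounded martingale. So the upper limit is a.s. a limit, and $\psi(x)=\mathbb Ee^{-Z(x)}$.

By Proposition 8, $\log\psi(ry)/\log\psi(y)\to r^\alpha$ as $y\to0$. By Lemma 6 it follows that, almost surely, $Z(rx)=r^\alpha Z(x)$ for all $r>0$ and all $x$. Therefore

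$$\psi(K^{1/\alpha}rx)=\mathbb Ee^{-Kr^\alpha Z(x)}.$$

Letting $r\to0$ shows that $Z(x)<\infty$ a.s. Letting $r\to\infty$ and using Lemma 5 shows that $Z(x)>0$ a.s. for $x\ne0$. Since $Z(x)\le|x|^\alpha Z(\mathbf 1)$ outside one null set, we may redefine $Z$ on a null set to make it finite everywhere. ∎

**Remark.** Suppose $\alpha=1$. Then $L\to\infty$ means $\mathbb E|X|=\infty$. Also (A3), which was used only in Step 4, can be dropped, as in [KM].

Indeed, some positive $a\in\Gamma$ has $\lambda_a\ne1$. Otherwise, for a fixed positive $a$, we would have $\|a'\|\asymp\lambda_{aa'a}=1$ for all $a'\in\Gamma$, giving $m(1)=\mathbb EN>1$. For $f\in\mathcal K$, the function $t\mapsto f(tx)/t$ is then invariant under $t\mapsto\lambda_at$. It is monotone by concavity, and hence constant.

## 7. The logarithm and the derivative martingale

The derivative martingale is defined using a continuous function $b$ on $\mathbb S$ such that

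$$\ell(x)=-\log|x|+b(x/|x|)\qquad\text{satisfies}\qquad P(H\ell)=H\ell. \tag{10}$$

It is $\mathcal W_n(x)=\sum_{|v|=n}H(x_v)\ell(x_v)$. In the setting of [KM], $b$ is supplied by [BM, Lemma 7.1]; see [KM, Section 2.3]. We use only (10), together with the moment condition

$$\mathbb E\sum_i\|A_i\|^{\alpha+\varepsilon}<\infty,\qquad\mathbb E\Big(\sum_i\|A_i\|^\sigma\Big)^{\alpha/\sigma}<\infty\qquad\text{for some }\varepsilon>0,\ \sigma\in(0,\alpha). \tag{M}$$

These are the two bounds that [KM] draws from (A7). They do follow from (A7) unless $\alpha=p_1=1$. The first holds because then $p_1>\alpha$. For the second, Hölder's inequality shows that $\sum_i\|A_i\|^\sigma\le N^{1-\sigma}(\sum_i\|A_i\|)^\sigma$ lies in $L^p$, where $1/p=(1-\sigma)/p_0+\sigma/p_1$. For $\sigma$ close to $\alpha$ we have $p>\alpha/\sigma$.

**Theorem 2.** *Assume (A1)–(A4) and (M), and let $b$ be continuous and satisfy (10). Then there is $\kappa\in(0,\infty)$ such that $L(r)\sim\kappa|\log r|$ as $r\to0$, and $\mathcal W_n(x)\to Z(x)/\kappa$ a.s. for every $x\ne0$.*

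The proof uses Mellin transforms, as [ADM] does for a different tail problem. It also uses two standard results.

* For $0<s\le\alpha$ there is a unique probability measure $\nu_s^*$ on $\mathbb S$ with $\nu_s^*(Pf)=m(s)\nu_s^*(f)$ for all continuous $s$-homogeneous $f$ [BDGM, Proposition 3.1]. By uniqueness and dominated convergence, $\nu_s^*\to\nu_\alpha^*$ weakly as $s\uparrow\alpha$.
* If $U\ge0$ is monotone and $\int_0^\infty e^{-\theta t}U(t)\,dt\sim\kappa\theta^{-2}$ as $\theta\downarrow0$, then $U(t)\sim\kappa t$ as $t\to\infty$. This is Karamata's Tauberian theorem [Fe, XIII.5, Theorem 4].

*Proof.* Write $s=\alpha-\theta$ with $0<\theta\le\alpha/2$, and put $\Lambda(\theta)=\int_0^\infty e^{-\theta t}L(e^{-t})\,dt$.

**Step 1: as $\theta\downarrow0$,**

$$(m(\alpha-\theta)-1)\,\Lambda(\theta)\ \text{ converges to a limit in }(0,\infty). \tag{11}$$

By (1), the function $G=P\phi-\phi$ equals

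$$G(x)=\mathbb E\sum_i\phi(A_ix)\Big(1-\prod_{j<i}\psi(A_jx)\Big).$$

It is continuous and bounded, and it is positive for $x\ne0$ by Lemma 5. Also $G(x)\le\mathbb E\min\{Y,Y^2\}$, where $Y=\sum_i\phi(A_ix)$.

Increasing $\sigma$ preserves (M), so assume $\sigma>\alpha/2$. Slow variation gives $\phi(x)\le C_1|x|^\sigma$. Put $R=C_1\sum_i\|A_i\|^\sigma$. The substitution $t=rR^{1/\sigma}$ yields

$$\int_0^\infty\sup_{u\in\mathbb S}G(ru)\,\frac{dr}{r^{1+\alpha}}\le\mathbb E[R^{\alpha/\sigma}]\int_0^\infty\min\{t^\sigma,t^{2\sigma}\}\frac{dt}{t^{1+\alpha}}<\infty. \tag{12}$$

For a function $f$, let $\hat f_s(x)=\int_0^\infty f(rx)r^{-1-s}dr$. Then $\hat\phi_s$ is finite, continuous and $s$-homogeneous, and $P\hat\phi_s=\hat\phi_s+\hat G_s$. So

$$(m(s)-1)\,\nu_s^*(\hat\phi_s)=\nu_s^*(\hat G_s).$$

By (12), $\hat G_s\to\hat G_\alpha$ uniformly on $\mathbb S$, so the right side tends to $\nu_\alpha^*(\hat G_\alpha)\in(0,\infty)$. By Proposition 8, and since $\Lambda(\theta)\to\infty$,

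$$\hat\phi_s(u)=\int_0^1f_r(u)L(r)r^{\theta-1}dr+O(1)=(H(u)+o(1))\Lambda(\theta)$$

uniformly on $\mathbb S$. This proves (11). Note that it used neither $b$ nor the first half of (M).

**Step 2: $m(\alpha-\theta)-1$ is asymptotic to a positive multiple of $\theta^2$.** The function $F_\theta=He^{\theta\ell}$ is continuous and $s$-homogeneous. Put

$$\Delta_i(x)=\ell(A_ix)-\ell(x),\qquad V(x)=\mathbb E\sum_iH(A_ix)\Delta_i(x)^2.$$

By $PH=H$, (10) and Taylor's formula, uniformly for $u\in\mathbb S$,

$$PF_\theta(u)-F_\theta(u)=e^{\theta\ell(u)}\,\mathbb E\sum_iH(A_iu)\big(e^{\theta\Delta_i(u)}-1-\theta\Delta_i(u)\big)=\tfrac12\theta^2V(u)+O(\theta^3).$$

The error bound and the continuity of $V$ follow from (M) and $\mathbb EN<\infty$, because $(y^{\alpha/2}+y^\alpha)(1+|\log y|)^3\le C_2(1+y^{\alpha+\varepsilon})$ for $y>0$. Integrating against $\nu_s^*$ gives

$$\frac{m(\alpha-\theta)-1}{\theta^2}\to\frac{\nu_\alpha^*(V)}{2\nu_\alpha^*(H)}.$$

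Suppose $\nu_\alpha^*(V)=0$. Since $V$ is $\alpha$-homogeneous, $\nu_\alpha^*(P^nV)=0$ for all $n$. So some $u\in\mathbb S$ has $P^nV(u)=0$ for all $n\ge0$. Then almost surely $\ell(u_v)=\ell(u)$ for all $v$, which contradicts Lemma 6. The limit is therefore positive.

**Step 3.** Steps 1 and 2 give $\Lambda(\theta)\sim\kappa\theta^{-2}$ for some $\kappa\in(0,\infty)$. The function $L(r)=\mathbb E[(1-e^{-r^\alpha Z(\mathbf 1)})/r^\alpha]$ is monotone, so $L(e^{-t})\sim\kappa t$ by Karamata's theorem. By Proposition 8,

$$-\log\psi(y)\sim\kappa H(y)\ell(y)\qquad\text{as }y\to0.$$

Now (9) and Lemma 6 give $\kappa\mathcal W_n(x)\to Z(x)$ a.s. ∎

**The endpoint $\alpha=p_1=1$.** In this case the hypotheses of [KM, Theorem 2.5] do not imply $L(r)\sim\kappa|\log r|$, so a condition such as (M) is needed.

Take $N=2$, and let $A_1,A_2$ be independent copies of $z(1+tY)M$, with constants $z,t>0$. Here $M$ is uniform on a small ball of positive matrices. The variable $Y\ge0$ is independent of $M$, with $\mathbb P(Y>0)<1/2$ and

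$$\mathbb E\,Y\log^+Y<\infty=\mathbb E\,Y(\log^+Y)^2.$$

Then $\log m(s)=\log2+s\log z+\log\mathbb E(1+tY)^s+k(s)$. The contribution $k$ of $M$ is convex, and it is close to linear on $[0,2]$ when the ball is small.

The quantity $(\log m)'(1-)-\log m(1)$ is independent of $z$ and continuous in $t$. It is negative at $t=0$. It is positive for large $t$, by Jensen's inequality and $\mathbb P(Y>0)<1/2$. Choose $t$ to make it vanish, and then $z$ to make $m(1)=1$. Now (A1)–(A7) and the density assumption of [KM] all hold, with $\alpha=p_1=1$ and $p_0=2$.

However, the second derivative of $\log\mathbb E(1+tY)^s$ tends to infinity as $s\uparrow1$. Hence $(m(1-\theta)-1)/\theta^2\to\infty$. The second half of (M) holds because $N=2$, so (11) gives $\Lambda(\theta)=o(\theta^{-2})$. This rules out $L(r)\sim\kappa|\log r|$ with $\kappa>0$. Theorem 1 still applies to this example.
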